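# Deciding Hennessy-Milner Theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Hennessy-Milner theorem says that a modal logic separates exactly those states that a behavioural semantics separates. General frameworks give sufficient conditions for such theorems. We determine how hard it is to decide whether the theorem holds for a given, finitely presented logic. The problem is PSPACE-complete for trace equivalence and trace metrics, and $\Pi^0_1$-complete for simulation. It is $\Pi^1_1$-complete for every semantics between possible futures and bisimilarity that has such a logic, so no arithmetical criterion is exact there. For bisimilarity this holds already for Boolean logics with modalities of depth two, whereas depth one is decidable. With infinite conjunctions the problem is equivalent to second-order validity. In particular, there is a finite set of modalities whose infinitary Hennessy-Milner theorem is equivalent to the continuum hypothesis.

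## 1 Introduction

Modal logics describe which differences between systems can be observed. Hennessy and Milner [13] proved that two states of a finitely branching system are bisimilar iff they satisfy the same modal formulas. By restricting the logic, van Glabbeek [9] obtained such a theorem for each semantics in his spectrum. Soundness can usually be read off the syntax. The substantial half is *expressiveness*: inequivalent states must be separated by a formula.

Beohar, Gurke, König and Messing [1] turned these proofs into a recipe that also covers behavioural metrics. One presents the logic as a least fixpoint, checks that it is compatible with a Galois connection, and identifies the resulting behaviour function. Coalgebraic separation criteria [7, 16, 18] serve the same purpose. These are sufficient conditions, and it is natural to ask whether the programme can be completed: *is there an exact and effective test for Hennessy-Milner theorems?*

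We answer this for the three basic semantics of [1] and for the entire upper part of the spectrum. The classes of logics in the table are defined in Section 2.

| Semantics | Logics | Systems | Expressiveness is |
|---|---|---|---|
| traces, trace metric | linear | finitely branching | PSPACE-complete |
| simulation | positive | finitely branching | $\Pi^0_1$-complete |
| possible futures or finer | sound | finitely branching | $\Pi^1_1$-complete |
| bisimilarity | Boolean, depth one | finitely branching | decidable |
| bisimilarity | Boolean, depth two | finite | $\Pi^0_1$-complete |
| bisimilarity | Boolean, depth two | finitely branching | $\Pi^1_1$-complete |
| bisimilarity | Boolean, infinitary | all | equivalent to second-order validity |

Our *first* contribution is a construction that turns any modal axiom into a logic which is expressive iff the axiom has no model (Theorem 3.4). The *second* is the classification for bisimilarity (Theorem 4.3) and its extension to all semantics from possible futures upwards (Theorem 4.10). The source of the $\Pi^1_1$-hardness is finite branching, the hypothesis under which the classical theorem holds. Our *third* contribution consists of exact criteria for simulation and traces, with their complexities (Theorems 4.7 and 4.9). *Finally*, we transfer results to behavioural metrics (Theorem 5.1).

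All proofs are given in the appendix.

## 2 Preliminaries

### Transition Systems

A *system* $(X,\to)$ has a non-empty state set and transitions labelled from a finite alphabet $A$. We write $\sim$ for bisimilarity, $p\preceq q$ if $q$ simulates $p$, and $\mathrm{Tr}(p)$ for the set of finite traces of $p$. A *deadlock* is a state without transitions. The *possible futures preorder* relates $p$ to $q$ if for every $w\in A^*$ and $p\xrightarrow{w}p'$ there is $q\xrightarrow{w}q'$ with $\mathrm{Tr}(p')=\mathrm{Tr}(q')$.

### Formulas and Grammars

Formulas are given by
$$\varphi::=x\mid\top\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\Diamond_a\varphi,$$
where the variables $x$ range over sets of states. We put $\Box_a=\neg\Diamond_a\neg$ and $\langle a_1\cdots a_n\rangle=\Diamond_{a_1}\cdots\Diamond_{a_n}$. The *depth* of a formula is its modal nesting depth. A formula is *closed* if it has no variables. It is *valid* on a system if it holds at all states for all values of its variables. Entailment and equivalence of formulas refer to all systems.

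A *connective* is a formula $\lambda(x_1,\dots,x_k)$ with $k\ge0$. A *grammar* $\mathcal G$ has finitely many sorts, a start sort, and finitely many productions $\mathsf S\to\lambda(\mathsf S_1,\dots,\mathsf S_k)$. Such a production says that $\lambda(\varphi_1,\dots,\varphi_k)$ has sort $\mathsf S$ whenever each $\varphi_i$ has sort $\mathsf S_i$. All occurrences of a variable receive the same formula. The logic $L(\mathcal G)$ is the set of closed formulas generated at the start sort.

A grammar is *positive* if it does not use $\neg$, and *linear* if it uses neither $\neg$ nor $\wedge$. A *signature* $\Lambda$ is a one-sorted grammar, that is, a finite set of connectives. It is *Boolean* if it contains $\top$, $\neg x$ and $x\wedge y$.

We write $p\le_{\mathcal G}q$ if every formula of $L(\mathcal G)$ true at $p$ is true at $q$, and $\equiv_{\mathcal G}$ for the associated equivalence. We call $\mathcal G$ *expressive* for a behavioural preorder (equivalence) on a class of systems if that relation equals $\le_{\mathcal G}$ (respectively $\equiv_{\mathcal G}$) on each system of the class. The default class is that of finitely branching systems. The alphabet is part of the input unless stated otherwise.

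All formulas are invariant under bisimilarity, positive ones are preserved by simulation, and linear ones by trace inclusion. The grammars of all, all positive and all linear closed formulas are expressive for bisimilarity, simulation and trace equivalence, respectively [9, 13].

### Hard Problems

A *tile system* is a finite set $T$ with relations $H,V\subseteq T\times T$. A *tiling* is a map $g\colon\mathbb N^2\to T$ with $(g(i,j),g(i+1,j))\in H$ and $(g(i,j),g(i,j+1))\in V$ for all $i,j$. It is *periodic* if it has some period $k\geq1$ in both coordinates. For a designated $t_0\in T$, it is *recurring* if $g(i,0)=t_0$ for infinitely many $i$. We use the following facts.

- **(F1)** Existence of a periodic tiling is $\Sigma^0_1$-complete [5, 10].
- **(F2)** Existence of a recurring tiling is $\Sigma^1_1$-complete [12].
- **(F3)** From a second-order sentence $\sigma$ one can compute formulas $\delta,\psi$ over one letter such that $\sigma$ is valid iff $\psi$ is valid on every system on which $\delta$ is valid [20].

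Thomason states (F3) for monadic sentences over one binary relation, to which full second-order validity reduces.

## 3 General Framework

We recall the Galois connection of [1]. For $\mathcal S\subseteq\mathcal P(X)$, the equivalence $\alpha_b(\mathcal S)$ relates the states that no member of $\mathcal S$ separates. For an equivalence $R$, the family $\gamma_b(R)$ consists of all unions of $R$-classes. The closure $c_b=\gamma_b\circ\alpha_b$ closes a family under arbitrary Boolean operations. If a monotone function $\log$ is *compatible*, meaning $\log\circ c_b\subseteq c_b\circ\log$, then $\alpha_b(\mu\log)$ is the largest fixpoint of $\mathrm{beh}=\alpha_b\circ\log\circ\gamma_b$ with respect to inclusion [1, Section 3].

For a Boolean signature $\Lambda$ put
$$\log_\Lambda(\mathcal S)=\{\lambda(S_1,\dots,S_k)\mid\lambda\in\Lambda,\ S_i\in\mathrm{cl}(\mathcal S)\},$$
where $\mathrm{cl}$ closes under finite Boolean operations. Then $\mu\log_\Lambda$ is the family of sets definable in $L(\Lambda)$. The sets definable in the *infinitary logic* of $\Lambda$ form the least family closed under $\Lambda$ and arbitrary intersections. Expressiveness of this logic is defined as before.

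For these logics the compatibility check always succeeds.

**Proposition 3.1.** *For every Boolean signature $\Lambda$, the function $\log_\Lambda$ is compatible on finitely branching systems.*

The difficulty therefore lies in the last step of the recipe, recognizing the fixpoint. The obvious upper bounds for this are as follows.

**Proposition 3.2.** *Whether two grammars induce the same preorder (or equivalence) is in $\Pi^0_1$ on finite systems and in $\Pi^1_1$ on finitely branching systems.*

For the lower bounds we hide one action from the logic, and reveal it only at states that refute an axiom.

**Definition 3.3.** Let $\eta(\bar x)$ be a formula over $A$. A *model* of $\eta$ is a system in which $\eta(\bar\varphi)$ holds at every state, for all closed formulas $\bar\varphi$. For a new letter $h$ put
$$\mathit{err}=\bigvee_{a\in A\cup\{h\}}\Diamond_h\Diamond_a\top\ \vee\ \bigvee_{a\in A}\big((\Diamond_h\top\wedge\Diamond_a\neg\Diamond_h\top)\vee(\neg\Diamond_h\top\wedge\Diamond_a\Diamond_h\top)\big),$$
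$$G(\bar x,y)=(\mathit{err}\vee\neg\eta(\bar x))\wedge\Diamond_hy .$$
The signature $\Lambda_\eta$ over $A\cup\{h\}$ consists of $\top$, $\neg x$, $x\wedge y$, $\mathit{err}$, $G$ and the connectives $\Diamond_ax$ for $a\in A$.

**Theorem 3.4.**

1. *Let $\mathcal C$ be the class of finite systems or that of finitely branching systems. Then $\Lambda_\eta$ is expressive for bisimilarity on $\mathcal C$ iff $\eta$ has no model in $\mathcal C$.*
2. *The infinitary logic of $\Lambda_\eta$ is expressive for bisimilarity on all systems iff $\eta$ is valid on no system.*
3. *If $\eta$ has any model, then no formula of $L(\Lambda_\eta)$ is equivalent to $\Diamond_h\top$.*

The constant $\mathit{err}$ makes an invisible difference between two states pass to their successors. One failure of expressiveness thus produces a whole subsystem that satisfies the axiom.

## 4 Qualitative Case

### 4.1 Bisimilarity

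We begin with the decidable case. Let $\Lambda[x]$ be the finite set of formulas obtained from connectives of $\Lambda$ by replacing each variable with one of $\top,\neg\top,x,\neg x$.

**Proposition 4.1.** *For a Boolean signature $\Lambda$ of depth at most one, the following are equivalent, and hence decidable.*

1. *$\Lambda$ is expressive for bisimilarity on systems with three states.*
2. *Each $\Diamond_ax$ is equivalent to a Boolean combination of $x$ and members of $\Lambda[x]$.*
3. *$\Lambda$ is expressive for bisimilarity on finitely branching systems.*
4. *The infinitary logic of $\Lambda$ is expressive for bisimilarity on all systems.*

At depth two, axioms can describe a grid. Given a tile system, we use the tiles and six further letters $r,u,s,c,m,e$ as actions. Consider the following formulas in one variable $x$.

- **(A1)** $\Diamond_ax\to\Box_ax$, for $a\in\{r,u,s\}$.
- **(A2)** $\Diamond_r\Diamond_ux\leftrightarrow\Diamond_u\Diamond_rx$.
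- **(A3)** Exactly one $\Diamond_t\top$ with $t\in T$ holds, and for each $t$,
$$\Diamond_t\top\to\Big(\bigvee_{(t,t')\in H}\Diamond_r\Diamond_{t'}\top\Big)\wedge\Big(\bigvee_{(t,t')\in V}\Diamond_u\Diamond_{t'}\top\Big).$$
- **(A4)** $\Diamond_c\Diamond_m\top\ \wedge\ (\Diamond_m\top\to\Diamond_r\Diamond_m\top)\ \wedge\ \Diamond_c\Diamond_e\top\ \wedge\ \neg(\Diamond_e\top\wedge\Diamond_s\top)$.
- **(A5)** $(\Diamond_m\top\wedge\neg\Diamond_{t_0}\top\wedge\Diamond_r\Diamond_cx)\to\Diamond_c\Diamond_sx$.

Let $\eta_0$ be the conjunction of (A1)–(A3), and $\eta_1$ that of (A1)–(A5). The letters $r$ and $u$ move right and up, and $m$ marks a row. A state with trace $s^ne$ represents the number $n$. The $c$-successors of a marked state must represent every number up to the distance to the next $t_0$. Finite branching forces this distance to be finite.

Only few instances of the axioms are needed. Let
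$$\Theta=\{\langle w\ell\rangle\top\mid w\in\{r,u,s\}^*,\ \ell\in T\cup\{e\}\}.$$
A *$\Theta$-model* of $\eta$ is a system in which $\eta(\theta)$ holds everywhere for all $\theta\in\Theta$.

**Lemma 4.2.**

1. *If there is a periodic tiling, then $\eta_0$ is valid on some finite system. If $\eta_0$ has a finite $\Theta$-model, then there is a periodic tiling.*
2. *The same holds for recurring tilings, $\eta_1$ and finitely branching systems.*

**Theorem 4.3.** *Expressiveness of a Boolean signature for bisimilarity is*

1. *$\Pi^0_1$-complete on finite systems;*
2. *$\Pi^1_1$-complete on finitely branching systems;*
3. *many-one equivalent to second-order validity for the infinitary logic on all systems.*

*The first two lower bounds hold for signatures of depth two.*

By item 2, neither the expressive nor the inexpressive signatures form an arithmetical set. Every sound proof system with a recursively enumerable set of theorems therefore misses true Hennessy-Milner theorems. Some second-order sentence is valid iff the continuum hypothesis holds [19], so item 3 gives:

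**Corollary 4.4.** *There is a Boolean signature whose infinitary logic is, provably in ZFC, expressive for bisimilarity on all systems iff the continuum hypothesis holds.*

**Example 4.5.** An expressive Boolean logic can be strictly weaker than Hennessy-Milner logic. Take
$$\eta=(\Diamond_sx\to\Box_sx)\wedge\Diamond_c\Diamond_e\top\wedge\neg(\Diamond_e\top\wedge\Diamond_s\top)\wedge(\Diamond_cx\to\Diamond_c\Diamond_sx).$$
In a model, each state has $c$-successors representing all numbers, and no state represents two numbers. So there is no finitely branching model, and $\Lambda_\eta$ is expressive. But $\eta$ is valid on $\mathbb N$ with $n+1\xrightarrow{s}n$, $0\xrightarrow{e}0$ and all possible $c$-transitions. Hence $L(\Lambda_\eta)$ cannot define $\Diamond_h\top$.

### 4.2 Simulation Preorders

For simulation there is no such gap between separating states and defining properties. A *tree formula* is a closed formula built from $\top$, $\wedge$ and diamonds. It is *prime* if it has the form $\Diamond_at$.

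**Proposition 4.6.** *For a positive grammar $\mathcal G$, the following are equivalent.*

1. *$\mathcal G$ is expressive for simulation on finite systems.*
2. *$\mathcal G$ is expressive for simulation on finitely branching systems.*
3. *Every prime tree formula is equivalent to a formula of $L(\mathcal G)$.*

This criterion is exact, but it is not effective.

**Theorem 4.7.** *Expressiveness of a positive grammar for simulation is $\Pi^0_1$-complete, even over four letters.*

The proof builds a grammar that misses a tree formula iff a given counter machine halts. A counter value that is too large can be witnessed by a diamond formula. A value that is too small cannot, since there is no negation. We use disjunction instead: $y\vee\psi$ is equivalent to $y$ exactly when $\psi$ entails $y$, and this bounds the tree $y$ from above.

### 4.3 Trace Equivalence

A closed linear formula $\varphi$ determines a finite non-empty set of words:
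$$W(\top)=\{\varepsilon\},\qquad W(\Diamond_a\varphi)=aW(\varphi),\qquad W(\varphi\vee\psi)=W(\varphi)\cup W(\psi).$$
It holds at $p$ iff $W(\varphi)$ meets $\mathrm{Tr}(p)$.

**Proposition 4.8.** *A linear grammar $\mathcal G$ is expressive for trace equivalence iff for each $w\in A^+$ some $\varphi\in L(\mathcal G)$ satisfies $w\in W(\varphi)\subseteq wA^*$.*

A connective may use one argument at several depths. This only imposes periodicity conditions on $w$, so the words with the above property form a regular language.

**Theorem 4.9.** *Expressiveness of a linear grammar for trace equivalence is PSPACE-complete.*

#### Possible Futures and Finer Semantics

Once a semantics observes the trace sets of reachable states, it can detect violations of the tiling axioms. This gives a single lower bound for all such semantics.

**Theorem 4.10.** *Fix an alphabet with at least two letters and a grammar $\mathcal G_0$ over it. Assume that $\le_{\mathcal G_0}$ is contained in the possible futures preorder on finitely branching systems. Then expressiveness of a given grammar for $\le_{\mathcal G_0}$ is $\Pi^1_1$-complete, and likewise for $\equiv_{\mathcal G_0}$. Hardness holds for grammars all of whose formulas are preserved by $\le_{\mathcal G_0}$.*

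The theorem applies to possible futures, to $n$-nested simulation for each $n\ge2$, and to bisimilarity.

## 5 Quantitative Case

Let $d_A\colon A\times A\to[0,1]$ be a metric. Following [1], we read $\top,\neg,\wedge,\vee$ as $1$, $1-(\cdot)$, $\min$, $\max$, and $\Diamond_a$ as
$$\bigcirc_af(p)=\sup\{\min(1-d_A(a,b),f(p'))\mid p\xrightarrow{b}p'\}.$$
A grammar is *expressive* for a behavioural distance $d$ if, on all finitely branching systems,
$$d(p,q)=\sup_{\varphi\in L(\mathcal G)}\max\big(0,[\![\varphi]\!](p)-[\![\varphi]\!](q)\big).$$
We consider the bisimulation metric, the directed simulation metric and the directed trace metric of [1]. The last is
$$d_T(p,q)=\sup_{v\in\mathrm{Tr}(p)}\ \inf_{w\in\mathrm{Tr}(q)}d_{\mathrm{Tr}}(v,w),$$
where $d_{\mathrm{Tr}}$ is the largest letterwise distance for words of equal length, and $1$ otherwise.

**Theorem 5.1.**

1. *For discrete $d_A$, expressiveness of Boolean signatures for the bisimulation metric is $\Pi^1_1$-complete, and that of positive grammars for the directed simulation metric is $\Pi^0_1$-complete. In every negative instance, some pair of states has logical distance $0$ and behavioural distance $1$.*
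2. *For every metric $d_A$, a linear grammar is expressive for $d_T$ iff it is expressive for trace equivalence. This problem is therefore PSPACE-complete.*

## 6 Concluding Remarks, Related and Future Work

Hennessy-Milner theorems can be checked mechanically for traces, for trace metrics and for Boolean logics of depth one. For simulation there is an exact criterion but no algorithm. From possible futures upwards there is not even an arithmetical criterion.

### Related work

Our starting point is [1], which was lifted to coalgebras in [2]. Sufficient conditions for expressiveness were also given by Pattinson [16], Schröder [18] and Dorsch, Milius and Schröder [7], and more recently for quantitative semantics in [8, 11]. Proposition 4.1 is a variant of the separation criterion of [16, 18], included to mark the border of decidability. Forster et al. [8] show that a particular probabilistic trace distance has no expressive logic of a certain form. In our setting an expressive logic exists, and the task is to recognize one. We are not aware of earlier work on this decision problem.

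Fragments generated by modal connectives go back to Kuznetsov and Raţă; see the survey [3]. That line of work asks which formulas are *definable*, and Raţă [17] proved this undecidable over S4. Definability of a given formula is semi-decidable, and Example 4.5 shows that separating states is a different property.

Several of our tools are classical. Encoding tilings by commuting modalities is standard [4, 12]. Thomason [21] reduced consistency of polymodal axioms to other properties of logics, and Theorem 4.3(3) rests on his result [20]. The dual trees in the proof of Proposition 4.6 are the simulation analogue of homomorphism dualities [15].

### Future work

We have not classified completed traces, the failure and readiness semantics, or ready simulation. The proof of Theorem 4.7 uses disjunction and several sorts, and we do not know whether either is needed. Also open are non-Boolean signatures of depth one, and trace metrics when connectives may contain the constant shifts of [1].

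## References

1. H. Beohar, S. Gurke, B. König, K. Messing. Hennessy-Milner theorems via Galois connections. CSL 2023.
2. H. Beohar, S. Gurke, B. König, K. Messing, J. Forster, L. Schröder, P. Wild. Expressive quantale-valued logics for coalgebras: an adjunction-based approach. STACS 2024.
3. N. Bezhanishvili, B. ten Cate, A. Ganguly, A. Meier. Modal fragments. arXiv:2603.05055, 2026.
4. P. Blackburn, M. de Rijke, Y. Venema. *Modal Logic*. Cambridge University Press, 2001.
5. E. Börger, E. Grädel, Y. Gurevich. *The Classical Decision Problem*. Springer, 1997.
6. A. Chandra, D. Kozen, L. Stockmeyer. Alternation. *J. ACM* 28, 1981.
7. U. Dorsch, S. Milius, L. Schröder. Graded monads and graded logics for the linear time – branching time spectrum. CONCUR 2019.
8. J. Forster, L. Schröder, P. Wild, H. Beohar, S. Gurke, B. König, K. Messing. Quantitative graded semantics and spectra of behavioural metrics. CSL 2025.
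9. R. van Glabbeek. The linear time – branching time spectrum I. *Handbook of Process Algebra*, 2001.
10. Y. Gurevich, I. Koryakov. Remarks on Berger's paper on the domino problem. *Siberian Math. J.* 13, 1972.
11. F. Guthmann, P. Nora, J. Rot, L. Schröder, P. Wild. Expressive logics for heterogeneous quantitative conformances. arXiv:2611.36239, 2026.
12. D. Harel. Effective transformations on infinite trees, with applications to high undecidability, dominoes, and fairness. *J. ACM* 33, 1986.
13. M. Hennessy, R. Milner. Algebraic laws for nondeterminism and concurrency. *J. ACM* 32, 1985.
14. M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
15. J. Nešetřil, C. Tardif. Duality theorems for finite structures. *J. Combin. Theory B* 80, 2000.
16. D. Pattinson. Expressive logics for coalgebras via terminal sequence induction. *Notre Dame J. Formal Logic* 45, 2004.
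17. M. F. Raţă. Unsolvability of the problem of functional expressibility in the modal logic S4. *Dokl. Akad. Nauk SSSR* 268, 1983.
18. L. Schröder. Expressivity of coalgebraic modal logic: the limits and beyond. *Theoret. Comput. Sci.* 390, 2008.
19. S. Shapiro. *Foundations without Foundationalism*. Oxford University Press, 1991.
20. S. K. Thomason. Reduction of second-order logic to modal logic. *Z. Math. Logik Grundlagen Math.* 21, 1975.
21. S. K. Thomason. Undecidability of the completeness problem of modal logic. *Banach Center Publ.* 9, 1982.

## A Proofs for Section 3 (General Framework)

**Proof of Proposition 3.1.** Let $\lambda\in\Lambda$ have depth $d$, and let $S_1,\dots,S_k\in\mathrm{cl}(c_b(\mathcal S))=c_b(\mathcal S)$. Suppose that no member of $\log_\Lambda(\mathcal S)$ separates $p$ and $q$. We show that $\lambda(\bar S)$ does not separate them either.

The set $Y$ of states reachable from $p$ or $q$ in at most $d$ steps is finite, and each $S_i$ is a union of $\alpha_b(\mathcal S)$-classes. Hence there are $S'_i\in\mathrm{cl}(\mathcal S)$ with $S'_i\cap Y=S_i\cap Y$. The sets $\lambda(\bar S)$ and $\lambda(\bar S')$ agree at $p$ and at $q$, and the latter belongs to $\log_\Lambda(\mathcal S)$. ∎

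**Proof of Proposition 3.2.** On a finite system, the sets definable at each sort can be computed by fixpoint iteration. This gives the first bound.

A finitely branching counterexample can be restricted to the states reachable from two given states, so we may take $X=\mathbb N$. Such a system is a function sending each state to a code of its finite set of transitions. Satisfaction is decidable relative to this function, so equality of the two relations is arithmetical in it. Quantifying over all functions gives a $\Pi^1_1$ statement. ∎

**Proof of Theorem 3.4.** *From models to inexpressiveness.* Let $M$ be a model of $\eta$, and let $\mathcal A$ be the family of its subsets defined by closed formulas. For item 2, let $\eta$ be valid on $M$ and put $\mathcal A=\mathcal P(M)$.

Form a system from two copies $M\times\{0\}$ and $M\times\{1\}$ and a deadlock $z$, adding $(p,1)\xrightarrow{h}z$ for all $p$. It is finite, or finitely branching, if $M$ is. Consider
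$$\mathcal F=\{(S\times\{0,1\})\cup Z\mid S\in\mathcal A,\ Z\subseteq\{z\}\}.$$
This family is closed under the Boolean connectives and under $\Diamond_a$ for $a\in A$. In item 2 it is also closed under arbitrary intersections. The formula $\mathit{err}$ is false everywhere. For arguments from $\mathcal F$, so is $G$, because $\eta$ holds on both copies and $z$ has no transition.

Thus every definable set lies in $\mathcal F$. The states $(p,0)$ and $(p,1)$ are therefore logically equivalent, although $\Diamond_h\top$ separates them. This proves item 3 and one direction of items 1 and 2.

*From inexpressiveness to models.* Let $X$ be a system on which logical equivalence $\equiv$ differs from $\sim$. Since ${\sim}\subseteq{\equiv}$, the relation $\equiv$ is not a bisimulation. Let $\mathcal S$ be the family of definable sets. We use the following standard observation.

> (∗) If $p$ and $q$ agree on $\Diamond_aS$ for all $S\in\mathcal S$, then each $a$-successor $p'$ of $p$ is equivalent to an $a$-successor of $q$.

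In the infinitary case, take $S$ to be the class of $p'$. In the finitely branching case, if (∗) failed, a finite intersection of definable sets would contain $p'$ and no $a$-successor of $q$. In particular, (∗) applies whenever $p\equiv q$ and $a\in A$.

Call $p$ *quiet* if it satisfies $\neg\mathit{err}$ and $\eta(\bar S)$ for all tuples $\bar S$ from $\mathcal S$. These sets are definable, so quietness is invariant under $\equiv$. If $p\equiv q$ are not quiet, both satisfy $\mathit{err}\vee\neg\eta(\bar S)$ for some $\bar S$. At these states $G(\bar S,S)$ coincides with $\Diamond_hS$, so (∗) also applies to $h$.

Let $Y$ be the set of states that are equivalent to a state with the opposite value of $\Diamond_h\top$. It is a union of classes, and all its states are quiet by the previous paragraph.

The set $Y$ is non-empty. Indeed, all $h$-successors of quiet states are deadlocks and hence equivalent. If $Y$ were empty, equivalent quiet states would also match each other's $h$-transitions, and $\equiv$ would be a bisimulation.

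The set $Y$ is closed under $A$-transitions. Let $p\equiv q$ disagree on $\Diamond_h\top$, and let $p\xrightarrow{a}p'$ with $a\in A$. By (∗) there is $q\xrightarrow{a}q'$ with $p'\equiv q'$. Since $\mathit{err}$ fails at $p$ and $q$, both steps preserve the value of $\Diamond_h\top$. Hence $p'\in Y$.

Every closed formula over $A$ defines a member of $\mathcal S$. By quietness, $Y$ with its $A$-transitions is a model of $\eta$, and it lies in $\mathcal C$ if $X$ does. This proves item 1.

For item 2, pass to the quotient $Y/{\equiv}$. By (∗), the graph of the projection is a bisimulation over $A$. The preimage of any subset of the quotient is a union of classes, and so lies in $\mathcal S$. By quietness, $\eta$ is valid on $Y/{\equiv}$. ∎

## B Proofs for Section 4 (Qualitative Case)

### B.1 Bisimilarity

**Proof of Proposition 4.1.** Item 2 implies items 3 and 4 by the finitary and infinitary Hennessy-Milner theorems [9]. Each of these implies item 1. We show that item 1 fails if item 2 does.

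Let $\chi_U$ be the characteristic function of $U\subseteq X$. The *type* of a state $p$ with respect to $U$ is the pair
$$\big(\chi_U(p),\ \{(a,\chi_U(p'))\mid p\xrightarrow{a}p'\}\big).$$
For $x=U$, it determines the truth at $p$ of every formula in $x$ of depth at most one. There are finitely many types. If item 2 fails, there are therefore types $(b,S)$ and $(b,S')$ with $S\ne S'$ that no member of $\Lambda[x]$ separates.

Take states $p,q$ and a deadlock $z$. Let $p\xrightarrow{a}p$ if $(a,b)\in S$, and $p\xrightarrow{a}z$ if $(a,1-b)\in S$. Define the transitions from $q$ to $q$ and $z$ likewise from $S'$. Put $U=\{p,q\}$ if $b=1$, and $U=\{z\}$ otherwise. Then $p$ and $q$ have the two given types.

The subsets that do not separate $p$ and $q$ are $\emptyset$, $X$, $U$ and $X\setminus U$. By the choice of the types, this family is closed under $\Lambda$. Hence $p\equiv_\Lambda q$.

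However, $p\not\sim q$. If $S$ or $S'$ is empty, exactly one of the two states is a deadlock. Otherwise neither is, and $S$ and $S'$ record which actions lead to deadlocks and which to other states. ∎

**Proof of Lemma 4.2.** *From tilings to systems.* A tiling with period $k$ gives the torus $(\mathbb Z/k)^2$, with $r$ and $u$ as unit steps and a loop at each point labelled by its tile. On this system $\eta_0$ is valid.

For a recurring tiling $g$, let $d(i)=\min\{k\ge0\mid g(i+k,0)=t_0\}$. Take the state set $\mathbb N^3$, and give $(i,j,n)$ the following transitions:

- $r$ to $(i+1,j,0)$, and $u$ to $(i,j+1,0)$;
- $s$ to $(i,j,n-1)$ if $n>0$;
- $c$ to $(0,0,k)$ for every $k\le d(i)$;
- a loop labelled $g(i,j)$, an $m$-loop if $j=0$, and an $e$-loop if $n=0$.

This system is finitely branching, and (A1)–(A4) are valid by inspection. If the premise of (A5) holds at $(i,0,n)$, then $d(i)=d(i+1)+1$, and $x$ contains some $(0,0,k)$ with $k\le d(i+1)$. The $c$-successor $(0,0,k+1)$ then witnesses the conclusion.

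*From $\Theta$-models to tilings.* Consider the classes of states that agree on $\Theta$. By (A3), every state $p$ has an $r$-successor. By (A1), any such successor satisfies $\theta\in\Theta$ iff $p$ satisfies $\Diamond_r\theta$, which is again in $\Theta$. So $r$ induces a map on classes, and so does $u$. The two maps commute by (A2). By (A3), each class $\xi$ has a unique tile, and
$$g_\xi(i,j)=\text{the tile of }r^iu^j\xi$$
is a tiling.

If the system is finite, choose $k\ge1$ such that $r^k$ and $u^k$ are idempotent. Any class $\xi$ in the image of $r^ku^k$ is fixed by both, so $g_\xi$ is periodic.

Now take a finitely branching $\Theta$-model of $\eta_1$. By (A4) there is an $r$-path $p_0,p_1,\dots$ of states satisfying $\Diamond_m\top$. Let $\xi$ be the class of $p_0$, so that $p_i$ has the tile $g_\xi(i,0)$. Suppose that this tile differs from $t_0$ for all $i\ge k$. Put $\theta_n=\Diamond_s^n\Diamond_e\top$. Induction on $n$, using (A4) and then (A5), shows that $p_i\models\Diamond_c\theta_n$ for all $i\ge k$ and all $n$.

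No state satisfies both $\theta_n$ and $\theta_{n'}$ with $n<n'$. Otherwise $n$ applications of (A1) would give a state satisfying $\theta_0\wedge\theta_{n'-n}$, contrary to (A4). So $p_k$ has infinitely many $c$-successors, a contradiction. Hence $g_\xi$ is recurring. ∎

**Proof of Theorem 4.3.** The upper bounds in items 1 and 2 follow from Proposition 3.2. A system on which $\eta_i$ is valid is a model, and a model is a $\Theta$-model. By Lemma 4.2 and Theorem 3.4, $\Lambda_{\eta_0}$ is expressive on finite systems iff there is no periodic tiling. Likewise, $\Lambda_{\eta_1}$ is expressive on finitely branching systems iff there is no recurring tiling. Both signatures have depth two, and (F1) and (F2) give the lower bounds.

For item 3, let $\sigma$ be a second-order sentence, and take $\delta$ and $\psi(x_1,\dots,x_k)$ from (F3). With new letters $o,b_1,\dots,b_k$, put
$$\eta=\delta\wedge\Diamond_o\neg\psi(\Diamond_{b_1}\top,\dots,\Diamond_{b_k}\top).$$
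If $\eta$ is valid on a system, then $\delta$ is valid there and $\psi$ is not. Conversely, suppose that $\delta$ is valid on a system and $\psi(S_1,\dots,S_k)$ fails at $p$. Adding $b_i$-loops on $S_i$ and $o$-transitions from all states to $p$ makes $\eta$ valid. By Theorem 3.4(2), $\sigma$ is valid iff the infinitary logic of $\Lambda_\eta$ is expressive.

For the reverse reduction, call an equivalence $R$ *stable* if $\gamma_b(R)$ is closed under $\Lambda$. Infinitary logical equivalence is the largest stable equivalence. So the logic is expressive on all systems iff the second-order sentence "every stable equivalence is contained in a bisimulation" is valid. ∎

### B.2 Simulation Preorders

For a tree formula $t=\bigwedge_i\Diamond_{a_i}t_i$, let $P_t$ be the root of the finite tree with transitions $P_t\xrightarrow{a_i}P_{t_i}$. By induction, $p\models t$ iff $P_t\preceq p$. Hence $t$ entails a closed positive formula $\varphi$ iff $P_t\models\varphi$.

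**Proof of Proposition 4.6.** Item 3 implies item 2, since every closed positive formula is equivalent to a disjunction of conjunctions of prime tree formulas. Item 2 clearly implies item 1.

Assume item 1. Let $\Omega$ be a state with a loop for every letter. For $t=\Diamond_a(t_1\wedge\dots\wedge t_k)$ with $k\ge0$ and all $t_i$ prime, define a state $D_t$ by
$$D_t\xrightarrow{a}D_{t_i}\quad(1\le i\le k),\qquad D_t\xrightarrow{b}\Omega\quad(b\ne a).$$
By induction, $p\preceq D_t$ iff each $a$-successor of $p$ fails some $t_i$, that is, iff $p\not\models t$. In particular $P_t\not\preceq D_t$.

So some $\varphi\in L(\mathcal G)$ holds at $P_t$ and fails at $D_t$. Then $t$ entails $\varphi$. Every state that fails $t$ is simulated by $D_t$ and thus fails $\varphi$. Hence $\varphi$ is equivalent to $t$. ∎

**Proof of Theorem 4.7.** The upper bound follows from Propositions 4.6 and 3.2. For hardness we reduce from non-halting of deterministic two-counter machines [14].

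*Machines.* We let counters range over the positive integers. A rule consists of control states $q,q'$ and, for $i=1,2$, numbers $k_i,l_i\in\{1,2\}$ and a set $Z_i\in\{\mathbb N,\{0\}\}$. It gives the steps
$$(q,\ k_1+n_1,\ k_2+n_2)\longrightarrow(q',\ l_1+n_1,\ l_2+n_2)\qquad(n_i\in Z_i).$$
This format covers increments, decrements and tests. No rule leaves the halting state, and exactly one rule applies to every other configuration. By resetting the counters first, we may assume that the machine halts either from all configurations $(q_0,m_1,m_2)$ or from none.

*Trees.* The alphabet is $A=\{1,2,a,\#\}$. For a tree formula $t$, let $v_i(t)$ be the length of the longest trace of $P_t$ that uses only the letter $i$. Call $t$ *clean* if $P_t$ has no trace in
$$B=a^*\#\ \cup\ \bigcup_{i=1,2}a^*i^+(A\setminus\{i\}).$$
A clean $t$ is equivalent to $\Diamond_1^{v_1(t)}\top\wedge\Diamond_2^{v_2(t)}\top\wedge\bigwedge_j\Diamond_at_j$, where the *children* $t_j$ are clean and have smaller depth.

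*The grammar.* We use the following auxiliary sorts, with the evident productions. Conjunctions may be empty.

| Sort | Formulas |
|---|---|
| $\mathsf F$ | all tree formulas |
| $\mathsf B$ | $\langle w\rangle\top$ with $w\in B$ |
| $\mathsf N_i$ | $\Diamond_i^n\top$ with $n\ge0$ |
| $\mathsf O$ | $\top$ |
| $\mathsf K$ | conjunctions of formulas $\Diamond_a\varphi$ with $\varphi$ of sort $\mathsf F$ |
| $\mathsf K_q$ | conjunctions of formulas $\Diamond_a\varphi$ with $\varphi$ of sort $\mathsf E_q$ |

To define the sorts $\mathsf E_q$, fix a rule. Let $x_i$ have sort $\mathsf N_i$ if $Z_i=\mathbb N$, and sort $\mathsf O$ otherwise. Let $w_i$ have sort $\mathsf N_i$, let $y,y_1,y_2,z$ have sort $\mathsf K$, and let $y'$ have sort $\mathsf K_{q'}$. Abbreviate
$$\mathit{old}=\Diamond_1^{k_1}x_1\wedge\Diamond_2^{k_2}x_2,\qquad \mathit{low}_i=\Diamond_i^{l_i-1}x_i\wedge w_{3-i}\wedge z .$$
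The rule contributes the productions
$$\mathsf E_q\to\mathit{old}\wedge y\wedge\Diamond_a\Diamond_i^{l_i+1}x_i\qquad(i=1,2),\tag{1}$$
$$\mathsf E_q\to\mathit{old}\wedge(y_1\vee\Diamond_a\mathit{low}_1)\wedge(y_2\vee\Diamond_a\mathit{low}_2)\wedge y'.\tag{2}$$
The start sort produces $\Diamond_b\mathsf F$ for $b\ne\#$, as well as $\Diamond_\#(\mathsf F\wedge\mathsf B)$, $\Diamond_\#(\mathsf N_i\wedge\mathsf K)$ for $i=1,2$, and $\Diamond_\#\mathsf E_{q_0}$.

*Claim 1. Let $t$ be clean with $v_1(t),v_2(t)\ge1$. If the machine does not halt from $(q,v_1(t),v_2(t))$, then $t$ is equivalent to a formula of sort $\mathsf E_q$.*

We use induction on the depth of $t$. Take the applicable rule, write $v_i(t)=k_i+n_i$, and put $x_i=\Diamond_i^{n_i}\top$. If some child has $v_i(t_j)>l_i+n_i$, use (1) with $y=\bigwedge_j\Diamond_at_j$.

Otherwise partition the children into sets $J_1,J_2,J_3$. Those in $J_i$, for $i=1,2$, have $v_i(t_j)<l_i+n_i$. Those in $J_3$ have exactly the values $(l_1+n_1,l_2+n_2)$. In (2) put
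$$y_i=\bigwedge_{t_j\in J_i}\Diamond_at_j,\qquad w_i=\Diamond_i^{l_i+n_i}\top,$$
and let $z$ be the conjunction of all $\Diamond_at'$ with $t'$ a grandchild of $t$. Then $\mathit{low}_i$ entails every child in $J_i$. So $y_i\vee\Diamond_a\mathit{low}_i$ is equivalent to $y_i$. By induction, $y'$ can be chosen equivalent to $\bigwedge_{t_j\in J_3}\Diamond_at_j$. The resulting formula is equivalent to $t$.

For a configuration $\kappa=(q,m_1,m_2)$ from which the machine halts, define
$$t_\kappa=\Diamond_1^{m_1}\top\wedge\Diamond_2^{m_2}\top\wedge\Diamond_at_{\kappa'},$$
where $\kappa'$ is the next configuration. The last conjunct is omitted if $q$ is the halting state.

*Claim 2. No formula of sort $\mathsf E_q$ is equivalent to $t_\kappa$.*

We use induction on the length of the run. For the halting state the sort is empty. Otherwise suppose that $\varphi$ is produced by (1) or (2), with $x_i=\Diamond_i^{n_i}\top$, and is equivalent to $t_\kappa$. The formula $\varphi$ entails $\Diamond_i^{k_i+n_i}\top$ but not $\Diamond_i^{k_i+n_i+1}\top$, since its remaining conjuncts concern only the other counter and $a$-successors. Thus $m_i=k_i+n_i$. So the rule applies to $\kappa$, and $\kappa'=(q',l_1+n_1,l_2+n_2)$.

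In case (1), the last conjunct fails at $P_{t_\kappa}$, a contradiction.

In case (2), write $y'=\bigwedge_j\Diamond_a\varphi_j$. The only $a$-successor of $P_{t_\kappa}$ is $P_{t_{\kappa'}}$, so $t_{\kappa'}$ entails every $\varphi_j$. By induction the converse fails, so there are states $p_j$ that satisfy $\varphi_j$ but not $t_{\kappa'}$. The states $P_{\mathit{low}_i}$ also fail $t_{\kappa'}$, as their $i$-th counter is too small. Extend $P_{\mathit{old}}$ by $a$-transitions from its root to all $p_j$ and to both $P_{\mathit{low}_i}$. The root then satisfies $\varphi$ but not $t_\kappa$, a contradiction.

*Conclusion.* Suppose that the machine does not halt. Prime tree formulas that do not start with $\#$ are generated directly. For $\Diamond_\#t$ there are three cases:

- If $t$ is not clean, it is equivalent to a formula of the form $\mathsf F\wedge\mathsf B$.
- If $t$ is clean and $v_i(t)=0$, it is equivalent to one of the form $\mathsf N_{3-i}\wedge\mathsf K$.
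- Otherwise Claim 1 applies.

By Proposition 4.6, the grammar is expressive.

Suppose that the machine halts, and let $\kappa=(q_0,1,1)$. A formula $\Diamond_b\varphi$ is equivalent to $\Diamond_\#t_\kappa$ only if $b=\#$ and $\varphi$ is equivalent to $t_\kappa$. Since $t_\kappa$ is clean with positive counters, the forms $\mathsf F\wedge\mathsf B$ and $\mathsf N_i\wedge\mathsf K$ are excluded. Claim 2 excludes $\mathsf E_{q_0}$. So the grammar is not expressive. ∎

### B.3 Trace Equivalence

**Proof of Proposition 4.8.** If $w\in W(\varphi)\subseteq wA^*$, then $\varphi$ is equivalent to $\langle w\rangle\top$. So the condition is sufficient.

Conversely, let $w\in A^+$ and $K=A^*\setminus wA^*$. Both $K$ and $K\cup\{w\}$ are non-empty, regular and prefix-closed, so they are trace sets of states of a finite system. A formula $\varphi$ that separates these states satisfies $W(\varphi)\cap K=\emptyset$ and $w\in W(\varphi)$. ∎

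**Proof of Theorem 4.9.** *Hardness.* Turn a nondeterministic finite automaton into a grammar whose sorts are its states. Use $\mathsf S\to\Diamond_a\mathsf S'$ for each transition and $\mathsf S\to\top$ for each final state. By Proposition 4.8, this grammar is expressive iff the automaton accepts all non-empty words. That problem is PSPACE-hard.

*Membership.* Delete all sorts that generate no formula, and reject if the start sort is among them. Add a sort $\mathsf O$ that generates only $\top$. In the other productions, replace $\top$ by a variable of sort $\mathsf O$ and drop unused arguments. Each of these productions now satisfies
$$W(\lambda(\varphi_1,\dots,\varphi_k))=\bigcup_iP_i\,W(\varphi_i),$$
where $P_i$ is the non-empty set of label sequences leading to the occurrences of $x_i$.

For a finite set $P$ of words with a chosen shortest word $p$, let $C(P)$ be the set of common prefixes of $P$, and put
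$$R(P)=\{pv\mid pv\text{ is a prefix of }p'v\text{ for all }p'\in P\}.$$
For every non-empty set $W$ of words we claim:

- (a) $PW\subseteq wA^*$ iff either $w\in C(P)$, or $w=pv\in R(P)$ and $W\subseteq vA^*$.
- (b) $w\in PW\subseteq wA^*$ iff $w=pv\in R(P)$ and $v\in W\subseteq vA^*$.

In both cases the right side clearly implies the left. Assume $PW\subseteq wA^*$. If $|w|\le|p|$, then $w\in C(P)$. If $|w|\ge|p|$, then $pW\subseteq wA^*$ gives $w=pv$ and $W\subseteq vA^*$. Each word of $p'W$ then starts with both $w$ and $p'v$, and $|p'v|\ge|w|$, so $w\in R(P)$. This proves (a). If moreover $w=p'v'$ with $p'\in P$ and $v'\in W$, then $|w|\ge|p|$ and $v$ is a prefix of $v'$. Comparing lengths gives $v'=v$, which proves (b).

The set $R(P)$ is an intersection of languages with small automata. Indeed, for $p'\ne p$ the word $pv$ is a prefix of $p'v$ iff $p'=pz$ for some non-empty $z$ and $v$ is a prefix of $z^\omega$.

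For each sort $\mathsf S$, let $U_{\mathsf S}$ be the set of words $w$ with $W(\varphi)\subseteq wA^*$ for some $\varphi$ of that sort. Define $V_{\mathsf S}$ in the same way, requiring also $w\in W(\varphi)$. Consider the equations $U_{\mathsf O}=V_{\mathsf O}=\{\varepsilon\}$ and
$$U_{\mathsf S}=\bigcup_{\mathsf S\to\lambda(\mathsf S_1,\dots,\mathsf S_k)}\ \bigcap_iY_i,\qquad V_{\mathsf S}=\bigcup_{\mathsf S\to\lambda(\mathsf S_1,\dots,\mathsf S_k)}\ \bigcup_j\Big(R(P_j)\cap p_jV_{\mathsf S_j}\cap\bigcap_{i\ne j}Y_i\Big),$$
where $p_i$ is the chosen shortest word of $P_i$ and $Y_i=C(P_i)\cup(R(P_i)\cap p_iU_{\mathsf S_i})$.

By (a) and (b), our languages solve these equations, because arguments are chosen independently and every sort is inhabited. By induction on derivations, they are contained in every solution. So they form the least solution.

The equations describe an alternating automaton [6] with $\varepsilon$-moves, of polynomial size. The set of its states that accept $aw$ can be computed in polynomial time from the set of those that accept $w$. A non-empty word outside $V_{\mathsf S}$, for the start sort $\mathsf S$, can thus be guessed from right to left in polynomial space. Proposition 4.8 and Savitch's theorem finish the proof. ∎

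**Proof of Theorem 4.10.** The upper bound is Proposition 3.2. For hardness, take a tile system and add a letter $f$ to the alphabet of $\eta_1$. Obtain $\eta'$ from $\eta_1$ by replacing (A1) with
$$(x\vee\Diamond_fx)\wedge\neg(\Diamond_ax\wedge\Diamond_a\Diamond_fx)\qquad(a\in\{r,u,s\}).\tag{A1$'$}$$

Encode all these letters by distinct words of equal length over the fixed alphabet, and read each diamond as the corresponding sequence of diamonds. A finitely branching system over the fixed alphabet then induces one over the larger alphabet. Conversely, any system over the larger alphabet is realized by subdividing its transitions. We may therefore argue with the larger alphabet.

Let $\mathcal G$ generate the formulas
$$\langle w\rangle\neg\eta'(\theta)\ \wedge\ \varphi,$$
where $w$ is a word without $f$, $\theta\in\Theta$ and $\varphi\in L(\mathcal G_0)$. This needs one sort for $\Theta$, one for the first conjunct, and a new start sort. Each $\eta'(\theta)$ is a Boolean combination of formulas $\langle v\rangle\top$. So the first conjunct is preserved by the possible futures preorder, and all formulas of $\mathcal G$ are preserved by $\le_{\mathcal G_0}$.

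*Suppose that there is no recurring tiling.* We claim that every state $p$ of a finitely branching system satisfies some $\langle w\rangle\neg\eta'(\theta)$. Otherwise every $\eta'(\theta)$ holds at all states reachable from $p$ without $f$. If such a state had one $a$-successor satisfying $\theta$ and another failing it, with $a\in\{r,u,s\}$, the latter would satisfy $\Diamond_f\theta$. This contradicts (A1′). So these states form a $\Theta$-model of $\eta_1$, contrary to Lemma 4.2.

Hence every $\varphi\in L(\mathcal G_0)$ that holds at $p$ and fails at $q$ extends to a formula of $\mathcal G$ with the same property. Thus ${\le_{\mathcal G}}={\le_{\mathcal G_0}}$.

*Suppose that there is a recurring tiling.* Take the system on $\mathbb N^3$ from Lemma 4.2. For each of its states $p$, let $K_p$ be the set of words in $\{r,u,s\}^*(T\cup\{e\})$ that are not traces of $p$. Add an $f$-transition from $p$ to the root of the deterministic tree of prefixes of $K_p$.

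No word of $\{r,u,s\}^*(T\cup\{e\})$ is a proper prefix of another. So $\Diamond_f\theta\leftrightarrow\neg\theta$ holds on $\mathbb N^3$ for every $\theta\in\Theta$. Hence every $\eta'(\theta)$ holds there, and no state in $\mathbb N^3$ satisfies any formula of $\mathcal G$. In particular $(0,0,0)\equiv_{\mathcal G}(0,0,1)$, although only the first state has the trace $e$. So $\mathcal G$ is expressive neither for $\le_{\mathcal G_0}$ nor for $\equiv_{\mathcal G_0}$. Hardness follows from (F2). ∎

## C Proofs for Section 5 (Quantitative Case)

**Proof of Theorem 5.1.** (1) For discrete $d_A$, induction shows that $[\![\varphi]\!]$ is the characteristic function of the set defined by $\varphi$. The fixpoint iterations of the two behavioural metrics take only the values $0$ and $1$, and the kernels of these metrics are $\sim$ and $\preceq$. So metric and qualitative expressiveness coincide, and Theorems 4.3 and 4.7 apply.

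(2) Write $d(w,p)=\inf_{v\in\mathrm{Tr}(p)}d_{\mathrm{Tr}}(w,v)$. Since $\bigcirc_a$ distributes over maxima, induction gives
$$[\![\varphi]\!](p)=\max_{w\in W(\varphi)}\big(1-d(w,p)\big).$$
By the triangle inequality, the logical distance is at most $d_T$.

Suppose that the condition of Proposition 4.8 holds, and let $w\in\mathrm{Tr}(p)$ be non-empty. Choose $\varphi$ with $w\in W(\varphi)\subseteq wA^*$. By monotonicity of the modalities, $[\![\varphi]\!]=[\![\langle w\rangle\top]\!]$. Hence $[\![\varphi]\!](p)-[\![\varphi]\!](q)=d(w,q)$. Taking the supremum over $w$ gives $d_T(p,q)$.

Conversely, suppose that the grammar is expressive for $d_T$, and let $w\in A^+$. Let the traces of $p$ be the prefixes of $w$, and let $\mathrm{Tr}(q)=A^*\setminus wA^*$. Since $A$ is finite and $d_A$ is a metric, $d_T(p,q)>0$. So some $\varphi\in L(\mathcal G)$ has $[\![\varphi]\!](p)>[\![\varphi]\!](q)$. From $[\![\varphi]\!](q)<1$ we get $W(\varphi)\subseteq wA^*$. From $[\![\varphi]\!](p)>0$ we get a word of length at most $|w|$ in $W(\varphi)$. That word is $w$, so the condition of Proposition 4.8 holds. The complexity follows from Theorem 4.9. ∎
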